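\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\va}{\boldsymbol{a}}
\newcommand{\vb}{\boldsymbol{b}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\vw}{\boldsymbol{w}}
\newcommand{\ve}{\boldsymbol{e}}
\newcommand{\vzero}{\boldsymbol{0}}
\newcommand{\Bad}{\boldsymbol{B}}

\title{A short proof of the counting theorem\\ in inverse Littlewood--Offord theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The counting theorem of Ferber, Jain, Luh, and Samotij bounds the number of vectors in $\F_p^n$ all of whose long subvectors satisfy many signed additive relations. We prove it in a few lines, by testing the vectors against a single random equation. The argument gives the original bound for all values of the parameters, and also a second bound, which is exponentially smaller in the usual range. A weighted form of the same step shows that certain random matrices have, on average, at most four null vectors modulo a large prime. This gives short proofs of both of the original applications of the counting theorem: stretched-exponential bounds on the singularity probability of dense signed random regular digraphs and of row-regular $\{0,1\}$-matrices.
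\end{abstract}

\section{Introduction}

\subsection{Littlewood--Offord theory and its inverse}

For a vector $\va=(a_1,\dots,a_n)$, let $\rho(\va)$ be the largest probability with which the sum $\pm a_1\pm\dots\pm a_n$, with independent uniform signs, takes any one value. Sharpening an estimate of Littlewood and Offord~\cite{LO}, Erd\H{o}s~\cite{Erdos} proved that $\rho(\va)=O(n^{-1/2})$ when the $a_i$ are nonzero integers. Hal\'asz~\cite{Halasz} showed that $\rho(\va)$ is much smaller than this unless the coordinates satisfy many relations of the form $\pm a_{i_1}\pm\dots\pm a_{i_{2k}}=0$. Later, the inverse theorems of Tao and Vu~\cite{TV} and of Nguyen and Vu~\cite{NV} described the vectors for which $\rho(\va)$ is at least a fixed negative power of $n$.

\subsection{The counting problem}

A union bound needs only the number of such vectors. Ferber, Jain, Luh, and Samotij~\cite{FJLS} found a way to estimate this number directly, even when $\rho(\va)$ is far smaller than any power of $n$. Passing to a subvector cannot decrease $\rho$. So, in view of Hal\'asz's inequality, it is enough to count the vectors all of whose long subvectors satisfy many relations.

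\begin{definition}
Let $p$ be a prime, $k\in\N$, and $\alpha\in(0,1)$. For $\va\in\F_p^m$, let $R_k^\alpha(\va)$ count the choices of signs $\epsilon_1,\dots,\epsilon_{2k}\in\{\pm1\}$ and indices $i_1,\dots,i_{2k}\in[m]$ such that
\begin{equation}\label{eq:relation}
\epsilon_1a_{i_1}+\dots+\epsilon_{2k}a_{i_{2k}}=0
\end{equation}
and $|\{i_1,\dots,i_{2k}\}|\ge(1+\alpha)k$.
\end{definition}

The first inequality below is the main theorem of~\cite{FJLS} (Theorem~1.7 there, stated for $t\in[p]$). The second comes out of the same proof.

\begin{theorem}\label{thm:counting}
Let $p$ be a prime, $k,n\in\N$, $s\in[n]$, $t>0$, and $\alpha\in(0,1)$. Let $\Bad^\alpha_{k,s,\ge t}(n)$ be the set of $\va\in\F_p^n$ such that
\[
R_k^\alpha(\vb)\ge \frac{t}{p}\,(2|\vb|)^{2k}\qquad\text{for every subvector $\vb$ of $\va$ with $|\vb|\ge s$.}
\]
Then
\[
|\Bad^\alpha_{k,s,\ge t}(n)|\le\Big(\frac sn\Big)^{2k-1}(\alpha t)^{s-n}p^n
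\qquad\text{and}\qquad
|\Bad^\alpha_{k,s,\ge t}(n)|\le t^{s-n}p^n .
\]
\end{theorem}

The proof in~\cite{FJLS} attaches certificates to each vector. A certificate consists of a set of $s$ coordinates, an ordering of the remaining coordinates, and a triangular system of $n-s$ relations adapted to that ordering. Three estimates follow: the total number of certificates, the number of vectors per certificate, and the number of certificates per vector. The last of these uses a symmetry argument to move a non-repeated index into a prescribed position.

We keep two ideas from that proof: counting in two ways, and solving a relation for a coordinate that occurs in it only once. The new point is that the remaining coordinates need not be reconstructed. They form a member of the same family in one dimension less, so a single relation compares consecutive dimensions. No certificates, orderings, or systems of equations are needed, and the factor $(s/n)^{2k-1}\alpha^{s-n}$ comes from Markov's inequality.

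\begin{remark}
Using the trivial bound on a probability in place of Markov's inequality gives the second estimate in Theorem~\ref{thm:counting}. If $\alpha$ is fixed, $s\le n/2$, and $k=o(n/\log n)$, it improves on the first by a factor of $\alpha^{-(1-o(1))(n-s)}$.
\end{remark}

\subsection{Applications to random matrix theory}

In~\cite{FJLS}, the counting theorem is used to bound the singularity probability of two matrix models by $\exp(-n^c)$. Running our argument with weights shortens these proofs as well. Nothing in this subsection is needed for Theorem~\ref{thm:counting}.

\subsubsection{Signed r.r.d.\ matrices}

Let $M^\pm_{n,d}$ be uniformly distributed over the $n\times n$ matrices with entries in $\{-1,0,1\}$ that have exactly $d$ nonzero entries in every row and column. This is the signed adjacency matrix of a random regular digraph (r.r.d.). Cook~\cite{Cook} bounded its singularity probability by $O(d^{-1/4})$ for $d\ge C\log^2n$, and the bound $\exp(-n^c)$ for $d=\lceil rn\rceil$ is proved in~\cite{FJLS}. Both proofs first show that the pattern of nonzero entries is likely to be an expander. Ours works for every pattern.

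\begin{theorem}\label{thm:rrd}
Let $n\ge d$, with $d$ larger than a suitable absolute constant. Let $M$ be any $n\times n$ matrix with entries in $\{0,1\}$ and all row and column sums equal to $d$. Obtain $M^\pm$ from $M$ by giving its nonzero entries independent uniform signs. Then
\[
\Pr(M^\pm\text{ is singular})\le 2\cdot4^{n/d}\exp(-d^{1/3}/100).
\]
In particular, if $r\in(0,1]$ is fixed, $d=\lceil rn\rceil$, and $n$ is large, then $M^\pm_{n,d}$ is singular with probability at most $\exp(-n^{1/4})$.
\end{theorem}

\subsubsection{Row-regular matrices}

For even $n$, let $Q_n$ be the $n\times n$ matrix whose rows are independent and uniformly distributed over the vectors in $\{0,1\}^n$ with $n/2$ ones. Nguyen~\cite{Nguyen} bounded its singularity probability by $O_C(n^{-C})$ for every $C$, and this was improved to $\exp(-n^c)$ in~\cite{FJLS}.

\begin{theorem}\label{thm:row}
For all sufficiently large even $n$,
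\[
\Pr(Q_n\text{ is singular})\le 8\exp(-n^{1/3}/100).
\]
\end{theorem}

\subsubsection{Related work}

Variants of the counting theorem appear in work of Jain~\cite{Jain} and Xiang~\cite{Xiang}. Campos, Mattos, Morris, and Morrison~\cite{CMMM} and Campos, Jenssen, Michelen, and Sahasrabudhe~\cite{CJMS} count vectors with large $\rho$ by placing most of their coordinates in a small set, which the latter paper finds by a short greedy algorithm. Their theorems concern $\rho$ rather than $R_k^\alpha$. We are not aware of an earlier appearance of the proof in Section~\ref{sec:counting}.

Exponential singularity bounds are now known for both models, by longer arguments. For $Q_n$ this is due to Tran~\cite{Tran}, and the sharp rate to Jain, Sah, and Sawhney~\cite{JSS}. For $M^\pm_{n,d}$ with $\min\{d,n-d\}=\Omega(n)$ it is due to Liang, Shi, Yu, and Yu~\cite{LSYY}. The interest of Theorems~\ref{thm:rrd} and~\ref{thm:row} therefore lies mainly in their proofs, which borrow several known devices. Sumsets of Fourier level sets come from Hal\'asz~\cite{Halasz}, and comparison with a sparser random vector from Kahn, Koml\'os, and Szemer\'edi~\cite{KKS}. Treating a fixed row sum by extracting a coefficient goes back to Erd\H{o}s and R\'enyi~\cite{ER}. Null vectors modulo a prime were counted in expectation by Huang~\cite{Huang} and Ferber~\cite{Ferber}, among others. Finner's inequality~\cite{Finner} was applied to counting problems on regular graphs by Lubetzky and Zhao~\cite{LZ}.

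\bigskip
\noindent\textbf{Organization:} Section~\ref{sec:counting} contains the entire proof of Theorem~\ref{thm:counting}. Section~\ref{sec:kernel} proves a bound on the expected number of null vectors, from which Theorems~\ref{thm:rrd} and~\ref{thm:row} are deduced in Sections~\ref{sec:rrd} and~\ref{sec:row}.

\bigskip
\noindent\textbf{Notation:} We write $[n]=\{1,\dots,n\}$ and $e_p(x)=\exp(2\pi ix/p)$. A subvector of $\va$ is its restriction $\va|_I$ to a set $I$ of coordinates, and $|\vb|$ is the number of coordinates of $\vb$. Logarithms are natural.

\section{Proof of the counting theorem}\label{sec:counting}

\begin{proof}[Proof of Theorem~\ref{thm:counting}]
Write $\Bad_m=\Bad^\alpha_{k,s,\ge t}(m)$ and fix $m>s$. By definition, deleting any coordinate of a vector in $\Bad_m$ leaves a vector in $\Bad_{m-1}$.

Choose the signs and indices in~\eqref{eq:relation} independently and uniformly at random. Let $\mathcal E$ be the event that at least $(1+\alpha)k$ distinct indices occur, and let $U$ be the number of indices that occur exactly once. On $\mathcal E$ we have $2k\ge U+2\big((1+\alpha)k-U\big)$, that is, $U\ge2\alpha k>0$. By Markov's inequality,
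\begin{equation}\label{eq:markov}
\Pr(\mathcal E)\le\frac{\E U}{2\alpha k}=\frac1\alpha\Big(\frac{m-1}{m}\Big)^{2k-1}.
\end{equation}

Let $Z$ be the number of vectors in $\Bad_m$ that solve the random equation. On $\mathcal E$, some coordinate occurs in the equation exactly once, and so is determined by the others. Deleting it maps these solutions injectively into $\Bad_{m-1}$, whence $Z\le|\Bad_{m-1}|$. On the other hand, for each $\va\in\Bad_m$, the probability that $\mathcal E$ holds and $\va$ is a solution equals $R_k^\alpha(\va)/(2m)^{2k}\ge t/p$. Therefore
\begin{equation}\label{eq:step}
\frac tp\,|\Bad_m|\le\E[Z\mathbf 1_{\mathcal E}]\le\Pr(\mathcal E)\,|\Bad_{m-1}|.
\end{equation}
Iterating~\eqref{eq:step} from $|\Bad_s|\le p^s$ and using~\eqref{eq:markov}, we get
\[
|\Bad_n|\le p^s\prod_{m=s+1}^n\frac{p}{\alpha t}\Big(\frac{m-1}{m}\Big)^{2k-1}
=\Big(\frac sn\Big)^{2k-1}(\alpha t)^{s-n}p^n .
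\]
Using $\Pr(\mathcal E)\le1$ instead of~\eqref{eq:markov} gives $|\Bad_n|\le t^{s-n}p^n$.
\end{proof}

\section{The expected number of null vectors}\label{sec:kernel}

Throughout this section, $p>m$ is an odd prime. The random vector $X$ is uniformly distributed either on $\{\pm1\}^m$ or, when $m$ is even, on the vectors in $\{0,1\}^m$ with $m/2$ ones. For $\va\in\F_p^m$ we put
\[
f(\va):=\Pr(X\cdot\va=0).
\]
The sum in the following proposition is the expected number of null vectors, over $\F_p$, of a square matrix whose rows are independent copies of $X$.

\begin{proposition}\label{prop:kernel}
If $m$ is sufficiently large and $m<p\le\exp(m^{1/3}/100)$, then
\[
\sum_{\va\in\F_p^m}f(\va)^m\le4 .
\]
\end{proposition}

We bound $f(\va)$ by the density of the large spectrum of $\va$, and then estimate the $m$th moment of this density by the argument of Section~\ref{sec:counting}.

\begin{definition}
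For $\va\in\F_p^m$, $r\in\F_p$, and $K>0$, let
\[
D_{\va}(r):=m-\Big|\sum_{j=1}^me_p(ra_j)\Big|,\qquad
T_K(\va):=\{r\in\F_p:D_{\va}(r)\le K\},\qquad
\tau_K(\va):=\frac{|T_K(\va)|}{p}.
\]
\end{definition}

Note that $0\in T_K(\va)$. By the triangle inequality, deleting a coordinate of $\va$ cannot increase $D_{\va}(r)$, and hence cannot decrease $\tau_K(\va)$.

\begin{lemma}\label{lem:moment}
For every $K\ge1$ and $1\le m<p$,
\[
S_m:=\sum_{\va\in\F_p^m}\tau_K(\va)^m\le4^mp^{8K\log p}.
\]
\end{lemma}

\begin{proof}
For $m\le8K\log p$ this follows from $S_m\le p^m$. So it suffices to prove that $S_m\le4S_{m-1}$ when $m>8K\log p$. Let $k=\lfloor m/(4K)\rfloor\ge\log p$, and let
\[
Y=\sum_{h=1}^k(\ve_{i_h}-\ve_{j_h})\in\F_p^m,
\]
where $\ve_1,\dots,\ve_m$ is the standard basis and the $2k$ indices are independent and uniform in $[m]$. By Fourier inversion,
\[
\Pr(Y\cdot\va=0)=\frac1p\sum_{r\in\F_p}\Big(1-\frac{D_{\va}(r)}m\Big)^{2k}
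\ge\tau_K(\va)\Big(1-\frac Km\Big)^{2k}\ge\frac{\tau_K(\va)}2 .
\]
Consequently,
\[
S_m\le2\,\E\Big[\sum_{\va:\,Y\cdot\va=0}\tau_K(\va)^{m-1}\Big].
\]
If some $Y_j\ne0$, then deleting the $j$th coordinate is injective on the solutions of $Y\cdot\va=0$, so the inner sum is at most $S_{m-1}$. If $Y=\vzero$, then deleting a coordinate is $p$-to-one, so the inner sum is at most $pS_{m-1}$. As $k<p$, the event $Y=\vzero$ forces every $j_h$ to lie in $\{i_1,\dots,i_k\}$. It thus has probability at most $(k/m)^k\le4^{-k}\le1/p$, and $S_m\le4S_{m-1}$ follows.
\end{proof}

\begin{lemma}\label{lem:fourier}
Let $L=12\log p$. Every $\va\in\F_p^m$ satisfies $f(\va)\le\tau_L(\va)+p^{-2}$. If $\va\ne\vzero$, then also $f(\va)\le3/4$.
\end{lemma}

\begin{proof}
For $|w|=1$ we have $|1+w|^2/4=1-(1-\operatorname{Re}w)/2\le e^{-(1-\operatorname{Re}w)/2}$. Hence the polynomial
\[
P_r(z):=\prod_{j=1}^m\frac{1+z\,e_p(ra_j)}2
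\]
has modulus at most $e^{-D_{\va}(r)/4}$ on the unit circle, and its coefficients obey the same bound.

For the first distribution, $|\E\,e_p(rX\cdot\va)|=|P_{2r}(1)|$. For the second, $\E\,e_p(rX\cdot\va)$ is the coefficient of $z^{m/2}$ in $P_r$ multiplied by $2^m/\binom m{m/2}\le m+1\le p$. Since $r\mapsto2r$ permutes $\F_p$, in either case there are at most $|T_L(\va)|$ values of $r$ for which $|\E\,e_p(rX\cdot\va)|$ exceeds $pe^{-L/4}=p^{-2}$. The first assertion now follows from $f(\va)=p^{-1}\sum_r\E\,e_p(rX\cdot\va)$.

Suppose that $\va\ne\vzero$. For the first distribution, flipping the sign at a nonzero coordinate of $\va$ changes $X\cdot\va$, so $f(\va)\le1/2$. For the second, if $\va$ is constant, then $X\cdot\va=ma_1/2\ne0$. Otherwise, choose $i,j$ with $a_i\ne a_j$. The event $X_i\ne X_j$ has probability at least $1/2$, and on this event swapping $X_i$ and $X_j$ changes $X\cdot\va$. Thus $\Pr(X\cdot\va\ne0)\ge1/4$.
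\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kernel}]
Let $L=12\log p$ and $K=32^2L=O(m^{1/3})$. We cover $\F_p^m$ by three classes.

\smallskip
\noindent\emph{Vectors with $T_L(\va)=\{0\}$.} By Lemma~\ref{lem:fourier}, these contribute at most $p^m(p^{-1}+p^{-2})^m\le e$.

\smallskip
\noindent\emph{Vectors with $T_K(\va)=\F_p$.} For such a vector,
\[
|\{(i,j):a_i=a_j\}|=\frac1p\sum_{r\in\F_p}\Big|\sum_{j=1}^me_p(ra_j)\Big|^2\ge(m-K)^2\ge m(m-2K),
\]
so some value is taken by all but at most $2K$ coordinates. There are at most $p\,(mp)^{2K}=e^{o(m)}$ such vectors. The zero vector contributes $1$, and by Lemma~\ref{lem:fourier} the others contribute at most $e^{o(m)}(3/4)^m=o(1)$.

\smallskip
\noindent\emph{Vectors with $|T_L(\va)|\ge2$ and $T_K(\va)\ne\F_p$.} Observe that
\[
2D_{\va}(r)=\min_{|z|=1}\sum_{j=1}^m|e_p(ra_j)-z|^2 .
\]
Since $|ww'-zz'|\le|w-z|+|w'-z'|$ on the unit circle, Minkowski's inequality shows that $\sqrt{D_{\va}}$ is subadditive. So $T_K(\va)$ contains the $32$-fold sumset of $T_L(\va)$. The Cauchy--Davenport theorem states that $|A+B|\ge\min\{p,|A|+|B|-1\}$ for nonempty $A,B\subseteq\F_p$. As $|T_K(\va)|<p$, it gives
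\[
|T_K(\va)|\ge32|T_L(\va)|-31\ge16|T_L(\va)|.
\]
Lemma~\ref{lem:fourier} now yields $f(\va)\le2\tau_L(\va)\le\tau_K(\va)/8$. By Lemma~\ref{lem:moment}, this class contributes at most
\[
8^{-m}\cdot4^mp^{8K\log p}\le2^{-m}\exp(10^5\log^3p)\le2^{-m}e^{m/10}=o(1).
\]

The three contributions add up to at most $e+1+o(1)$, which is less than $4$ for large $m$.
\end{proof}

\section{Singularity of signed r.r.d.\ matrices}\label{sec:rrd}

The expected number of null vectors of $M^\pm$ is a sum of products with one factor for each row. The following special case of Finner's inequality~\cite{Finner} separates these factors. We include its proof.

\begin{lemma}\label{lem:finner}
Let $N_1,\dots,N_n\subseteq[n]$ be such that each $j\in[n]$ lies in exactly $d\ge1$ of them, and let $g_i\colon\F_p^{N_i}\to[0,\infty)$. Then
\[
\sum_{\vv\in\F_p^n}\prod_{i=1}^ng_i(\vv|_{N_i})\le\prod_{i=1}^n\Big(\sum_{\vw\in\F_p^{N_i}}g_i(\vw)^d\Big)^{1/d}.
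\]
\end{lemma}

\begin{proof}
For $0\le j\le n$, let $G_{i,j}$ be the result of summing $g_i(\vv|_{N_i})^d$ over the variables $v_h$ with $h\in N_i$ and $h\le j$. Only the $d$ functions $G_{i,j-1}$ with $j\in N_i$ involve $v_j$. H\"older's inequality with $d$ equal exponents therefore gives $\sum_{v_j}\prod_iG_{i,j-1}^{1/d}\le\prod_iG_{i,j}^{1/d}$. Apply this for $j=1,\dots,n$ in turn.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rrd}]
By Bertrand's postulate, there is a prime $p$ with $x/2\le p\le x$, where $x=\exp(d^{1/3}/100)$. Since $d$ is large, $p>d$. Let $N_i$ be the support of the $i$th row of $M$, and let $f$ be the function of Section~\ref{sec:kernel} for the uniform distribution on $\{\pm1\}^d$. The rows of $M^\pm$ are independent, so Lemma~\ref{lem:finner} and Proposition~\ref{prop:kernel} give
\[
\E|\ker_{\F_p}M^\pm|=\sum_{\vv\in\F_p^n}\prod_{i=1}^nf(\vv|_{N_i})
\le\Big(\sum_{\va\in\F_p^d}f(\va)^d\Big)^{n/d}\le4^{n/d}.
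\]
A singular integer matrix has determinant zero modulo $p$, and thus at least $p$ null vectors over $\F_p$. By Markov's inequality, $M^\pm$ is singular with probability at most $4^{n/d}/p\le2\cdot4^{n/d}/x$.

For the last assertion, condition on the positions of the nonzero entries of $M^\pm_{n,d}$. Their signs are then independent and uniform, so the bound just proved applies, with $n/d\le1/r$.
\end{proof}

\section{Singularity of random row-regular matrices}\label{sec:row}

\begin{proof}[Proof of Theorem~\ref{thm:row}]
Choose a prime $p$ with $x/2\le p\le x$, where $x=\exp(n^{1/3}/100)$. Proposition~\ref{prop:kernel}, for the second distribution and $m=n$, says that $\E|\ker_{\F_p}Q_n|\le4$. As above, Markov's inequality shows that $Q_n$ is singular with probability at most $4/p\le8/x$.
\end{proof}

\end{document}
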